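# Goodness-of-fit tests for Markovian time series models: Limit theory and bootstrap without smoothness of the innovation density

Claude

*Autonomous unpublished manuscript*

We determine the innovation densities for which the Kolmogorov-type test of Neumann and Paparoditis (2008) has a continuous Gaussian limit process. For AR($p$) processes with a nonzero parameter, every density with finite variance is admissible, even if it is unbounded or discontinuous. For strictly stationary ARCH($p$) processes with $p\ge2$, every density that is bounded near the origin is admissible. White noise and ARCH(1) require additional conditions, which we identify. For AR(1) processes we obtain a necessary and sufficient condition among all innovation laws of finite variance. Under each of these conditions, the unsmoothed residual bootstrap is consistent and the test has nontrivial power against $\sqrt n$-alternatives.

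## 1. Introduction

A time series model can reproduce the conditional mean and variance of the data and still misdescribe their conditional distribution. Neumann and Paparoditis (2008), henceforth NP, proposed a test directed at such departures. It uses the supremum of a process $U_n$ that compares the empirical distribution of $p+1$ consecutive observations with the one predicted by the fitted model and its residuals.

Their main result, Theorem 3.1, asserts a continuous Gaussian limit for AR($p$) processes whose innovations have four moments, and for weakly stationary ARCH($p$) processes whose innovations have eight. It lists no smoothness assumption, although its covariance formula contains a derivative of the innovation distribution function. Their bootstrap result, Theorem 4.1, assumes a continuous density that vanishes at infinity.

Assumptions of this kind are standard for residual empirical processes; see Koul (2002) and Koul and Ling (2006). Bücher, Segers and Volgushev (2014) show that uniform weak convergence of such processes can fail when the density has jumps. Neumeyer and Van Keilegom (2019) justify the unsmoothed residual bootstrap in regression with a smooth error density. Kheifets (2015) and Perera and Silvapulle (2023) study bootstrap tests for fully parametric conditional distributions. Schick and Wefelmeyer (2007) exploit the smoothing effect of convolution in linear processes to estimate the stationary density at rate $\sqrt n$. They assume an absolutely continuous innovation density and have to exclude white noise.

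In the present paper we show that the dynamics supply so much smoothing that $U_n$ usually needs no smoothness of the density at all. We also find the exceptions. This gives a complete classification of innovation densities for AR($p$) processes, and for ARCH($p$) processes if the density is bounded above and below near the origin. For AR(1) the classification covers singular laws too. It shows that the theorem of NP cannot hold without some regularity condition, even for bounded innovations with a continuous distribution function. Apart from what the parameter estimator requires, we use two moments of the innovations and no moment condition on an ARCH process itself. We also prove the conjecture of NP on local power for alternatives with a square-integrable score.

Some cases remain open. For singular innovations outside AR(1), and for ARCH densities that are unbounded at the origin, we have a sufficient condition and a necessary one (Theorem 3.1 and Lemma 7.2), but no characterization. We do not study fixed alternatives.

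The paper is organized as follows. Section 2 contains the assumptions, Section 3 the limit theorems, Section 4 the bootstrap results and Section 5 some examples. Section 6 proves a central limit theorem for triangular arrays. The remaining proofs are in Section 7.

## 2. Assumptions and examples of processes

We observe $X_{1-p},\dots,X_n$ from the causal stationary solution of
$$X_t=T_{m_\theta(Z_t)}\varepsilon_t,\qquad Z_t=(X_{t-1},\dots,X_{t-p})'.$$
The $\varepsilon_t$ are i.i.d. with distribution function $F$. The maps $T_a$ are shifts or dilations, and $v(y)=\partial_aT_ay|_{a=0}$.

### 2.1. AR($p$) processes

**(A1)** $T_ay=y+a$, $v=1$ and $m_\theta(z)=\theta'z$. The polynomial $1-\sum_j\theta_jz^j$ has no zero in the closed unit disc, $E\varepsilon_t=0$ and $0<E\varepsilon_t^2<\infty$.

### 2.2. ARCH($p$) processes

Let $A_t$ be the companion matrix with first row $\varepsilon_t^2(\theta_1,\dots,\theta_p)$.

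**(A1′)** $T_ay=e^ay$, $v(y)=y$ and $m_\theta=\log\sigma$, where $\sigma^2(z)=\theta_0+\sum_i\theta_iz_i^2$ and all $\theta_i>0$. Moreover, $E\varepsilon_t=0$, $E\varepsilon_t^2=1$, and $(A_t)$ has a negative top Lyapunov exponent.

The last condition is equivalent to strict stationarity (Bougerol and Picard (1992)). Unlike NP, we exclude $\theta_i=0$. There, an estimator with values in the parameter set cannot have a nonsingular normal limit.

### 2.3. Arrays and estimators

Throughout, (A1) or (A1′) holds and $(Z,\varepsilon,X)$ denotes a copy of $(Z_t,\varepsilon_t,X_t)$. Let $H$ and $G$ be the distribution functions of $(Z,X)$ and $X$. Put $m=m_\theta$, $\dot m=\partial_\theta m_\theta$ and
$$d(z)=\dot m(z)-E\dot m(Z).$$
Under (A1′), the first two derivatives of $m_\vartheta(z)$ in $\vartheta$ are bounded near $\theta$, uniformly in $z$. Inequalities between vectors are coordinatewise, and $c,C$ are generic positive constants.

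An *array* is a sequence of models of the same type and order with $\theta_n\to\theta$ and $F_n\to F$ weakly, together with second moments. We write $P_n,E_n,H_n,G_n$ and $m_n=m_{\theta_n}$ for its $n$th member. The true model is the constant array. Let $X_t^{[r]}$ be the value at time $t$ of the recursion started from zeros at time $t-r$.

**Lemma 2.1.** *For every array there are $q>0$ and $\rho<1$ such that, for large $n$, the stationary solution exists, $E_n|X|^q\le C$, and $X_t=T_aX_t^{[r]}$ for a random $a$ with $E_n|a|^q\le C\rho^r$. The law of $(Z,\varepsilon)$ converges weakly. Under (A1), $q=2$ and $E_n|Z|^2\to E|Z|^2$.*

*If $\chi_n=\chi_n(Z,\varepsilon)$ is uniformly integrable and $(Z,\varepsilon,\chi_n)\Rightarrow(Z,\varepsilon,\chi(Z,\varepsilon))$, then $n^{-1}\sum_t\chi_n(Z_t,\varepsilon_t)\to E\chi$ in probability.*

We state the condition on the estimator for an array. For the true model, $\theta_n=\theta$ and $l_n=l$.

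**(A2)** $\sqrt n(\hat\theta-\theta_n)=n^{-1/2}\sum_tl_n(Z_t,\varepsilon_t)+o_P(1)$, where $E_n[l_n\mid Z]=0$, $(Z,\varepsilon,l_n)\Rightarrow(Z,\varepsilon,l(Z,\varepsilon))$ and $E_n|l_n|^2\to E|l|^2<\infty$. The matrix $Ell'$ is nonsingular.

The conditional centering is an addition to the assumption of NP, and their examples satisfy it. By Lemma 2.1, least squares satisfies (A2) along every AR array with centered innovations.

For ARCH with continuous $F$, regress $X_t^2$ on $Y_t=(1,X_{t-1}^2,\dots,X_{t-p}^2)'$ with weights $|Y_t|^{-2}$; compare Horváth and Liese (2004). The weighted regressors are bounded. Hence Lemma 2.1 gives (A2) whenever $E_n\varepsilon^2=1$ and $E_n\varepsilon^4\to E\varepsilon^4<\infty$.

## 3. The test statistic and its limit distribution

Let $\tilde F$ be the empirical distribution function of the residuals $\tilde\varepsilon_t=T_{-m_{\hat\theta}(Z_t)}X_t$. For $u=(x,y)$ in the compact set $\mathbb T=[-\infty,\infty]^{p+1}$, the process and statistic of NP are
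$$U_n(u)=\frac1{\sqrt n}\sum_{t=1}^nI(Z_t\le x)\big[I(X_t\le y)-\tilde F(T_{-m_{\hat\theta}(Z_t)}y)\big],\qquad S_n=\|U_n\|,$$
where $\|\cdot\|$ is the supremum norm. We say that **(U)** holds if $U_n$ converges weakly in $\ell^\infty(\mathbb T)$ to some process with continuous paths on $\mathbb T$.

The following condition requires differentiability of $H$ only.

**(C)** $F$ is continuous, and there is $K\in C(\mathbb T)$ with
$$H(x,T_ay)-H(x,y)=\int_0^aK(x,T_by)\,db\quad\text{for all }x,y,a.$$
Under (A1), also $E[|Z|^2I(X\in J)]\le C|J|$ for all intervals $J$.

Up to sign, $K(\cdot,y)$ is then the distribution function of a finite measure on $\mathbb R^p$. Define
$$\Psi(u)=\int_{z\le x}d(z)\,K(dz,y),\qquad b_u(e)=P(Z\le x,\ T_{m(Z)}e\le y),$$
$$\Phi_u(z,e)=I(z\le x)\big[I(T_{m(z)}e\le y)-F(T_{-m(z)}y)\big]-\big[b_u(e)-H(u)\big]+l(z,e)'\Psi(u).$$

**Theorem 3.1.** *Under (A2) and (C), $U_n\Rightarrow U$. Here $U$ is a centered Gaussian process with continuous paths on $\mathbb T$ and covariance $E[\Phi_u\Phi_{u'}]$.*

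The centering of $\dot m$ in $\Psi$ is absent from the formula of NP. It vanishes for AR but is needed for ARCH, where multiplying $\hat\theta$ by a constant leaves $U_n$ unchanged. This agrees with $\theta'd\equiv0$.

For a function $\chi$ and $0<\tau\le1/2$, put
$$\kappa_\chi(\tau)=\sup_{y\ne0}\int_{1-\tau<e/y<1}(1-e/y)^{-1/2}|\chi(e)|\,de .$$

**Theorem 3.2.** *Assume (A2), and let $F$ have a density $f$. Under (A1′), let $f$ be bounded near the origin.*

*(a) For AR($p$) with $\theta\ne0$, (C) always holds.*

*(b) For AR($p$) with $\theta=0$, each of (C) and (U) holds if and only if $f$ has a uniformly continuous version.*

*(c) For ARCH($p$) with $p\ge2$, (C) always holds.*

*(d) For ARCH(1), (C) holds if*
$$\lim_{\tau\to0}\kappa_f(\tau)=0,\tag{3.1}$$
*and in particular if $f$ is bounded. If $f$ is also bounded away from zero near the origin, then (C), (U) and (3.1) are equivalent.*

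**Theorem 3.3.** *Assume (A1) with $p=1$ and (A2). Each of (C) and (U) holds if and only if $F$ is continuous and $G$ has a uniformly continuous density. If $F$ is continuous and $G$ has no bounded density, then $S_n\to\infty$ in probability.*

We call the model *regular* if it satisfies one of the sufficient conditions for (C) in Theorems 3.2 and 3.3.

## 4. Bootstrap approximations

### 4.1. The bootstrap procedure

We use the procedure of NP. Center the residuals and, under (A1′), also standardize them. Let $\hat F$ be their empirical distribution function. Generate a stationary series from the model with parameters $(\hat\theta,\hat F)$. Compute $U_n^*$ and $S_n^*$ from it, re-estimating $\theta$. Reject if $S_n$ exceeds the conditional $(1-\alpha)$-quantile $t^*_{1-\alpha}$ of $S_n^*$.

### 4.2. Some basic properties of the bootstrap processes

A property of the sequence $(\hat\theta,\hat F)$ holds *in probability* if every subsequence has a further subsequence along which it holds almost surely. The property we need is a local limit theorem at resolution $n^{-1/2}$.

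**(L)** The largest jump of $G_n$ is $o(n^{-1/2})$ and, for every $a\in\mathbb R$,
$$\sup_{x,y}\big|\sqrt n\,[H_n(x,T_{a/\sqrt n}y)-H_n(x,y)]-aK(x,y)\big|\to0.\tag{4.1}$$
Under (A1), also
$$\sup_yE_n\big[|Z|^2I(|X-y|\le n^{-1/2})\big]=O(n^{-1/2}).\tag{4.2}$$

**Lemma 4.1.** *If the model is regular and (A2) holds, then, in probability, $(\hat\theta,\hat F)$ is an array satisfying (L).*

### 4.3. Bootstrap validity

Like NP, we need the bootstrap analogue of the estimator expansion.

**(B2)** Along $(\hat\theta,\hat F)$, (A2) holds in probability, with the same $l$.

Both estimators of Section 2.3 satisfy (B2), the second one if $E\varepsilon^4<\infty$.

**Theorem 4.1.** *Let the model be regular and assume (A2) and (B2). Then $U_n^*\Rightarrow U$ conditionally in probability, and $P(S_n>t^*_{1-\alpha})\to\alpha$ for $0<\alpha<1$.*

Now let $\zeta(Z,\varepsilon)$ be square integrable with $E[\zeta\mid Z]=0$. Consider alternatives $Q_n$ whose log-likelihood ratio with respect to the true model is
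$$n^{-1/2}\sum_t\zeta(Z_t,\varepsilon_t)-\tfrac12E\zeta^2+o_P(1).$$
For bounded $\zeta$, an example is the Markov process with the same initial law whose innovation, given $Z_t=z$, has law $(1+n^{-1/2}\zeta(z,e))\,dF(e)$.

**Theorem 4.2.** *Under the assumptions of Theorem 4.1, $Q_n(S_n>t^*_{1-\alpha})$ converges. The limit exceeds $\alpha$ unless*
$$\zeta=\bar\zeta(\varepsilon)+w'd(Z)\varrho(\varepsilon)\tag{4.3}$$
*for a function $\bar\zeta$ and a vector $w$. The second term can occur only if $F$ has a density $f$ for which $vf$ is absolutely continuous, and then $\varrho=-(vf)'/f\in L^2(F)$.*

The exceptions (4.3) are the scores of perturbations of $F$ and $\theta$ alone.

## 5. Examples

**Example 1.** Take centered uniform or exponential innovations, or centered gamma innovations with shape below one. The limit theorem and the bootstrap are valid for every AR($p$) model with $\theta\neq0$, whereas (U) fails at $\theta=0$.

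**Example 2.** An AR(1) model with $\theta\ne0$ is regular whenever the characteristic function $\varphi$ of $F$ tends to zero, even if $F$ is singular. Indeed, $\prod_{k\ge0}\varphi(\theta^k\,\cdot)$ is then integrable.

Continuity of $F$ is not enough. Take $\theta=1/3$ and $\varepsilon=\sum_{j\ge1}s_j3^{-L^j}$, with independent fair signs $s_j$ and an integer $L\ge2$. Then $F$ is continuous and
$$\varphi_X(2\pi3^N)=\prod_{j\ge1}\prod_{k\ge0}\cos(2\pi3^{N-k-L^j}).$$
Each $j$ with $L^j\le N$ contributes the factor $\prod_{i\ge1}\cos(2\pi3^{-i})\ne0$. The other $j$ together contribute at least $\prod_i|\cos(2\pi3^{-i})|^i>0$ in modulus. For large $L$, therefore, $|\varphi_X(2\pi3^N)|\ge cN^{-1/4}$. Since $\varphi_X$ is Lipschitz, $\int|\varphi_X|^2\ge c\sum_NN^{-3/4}=\infty$. So $G$ has no bounded density, and $S_n\to\infty$ in probability under the null hypothesis.

**Example 3.** In an ARCH model, let $f(e)\asymp|e-1|^{-\beta}$ near 1, with $0<\beta<1$. Let $f$ be bounded elsewhere and bounded away from zero near 0. Then (U) always holds for $p\ge2$. For $p=1$, it holds exactly when $\beta<1/2$.

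Boundedness near the origin cannot simply be dropped. Suppose that $\beta=1/2$, but now $f(e)\asymp|e|^{-\gamma}$ near 0, with $0<p(1-\gamma)<1$. Then
$$P\big(\max_i|Z_i|\le\tau,\ |X-\sqrt{\theta_0}|\le C\tau^2\big)\ge c\tau^{1+p(1-\gamma)}\gg\tau^2 .$$
The $\theta_0$-component of $d(z)$ is positive near $z=0$, so Lemma 7.2(a) gives $S_n\to\infty$ in probability.

## 6. A central limit theorem

**Theorem 6.1.** *Suppose that an array satisfies (L) and (A2), and that its limit satisfies (C). Then $U_n\Rightarrow U$ under $P_n$.*

We use two elementary facts. First, let $Y_t\in[0,1]$ be adapted, with conditional means $\bar Y_t$. For $0<\lambda\le1$, the conditional mean of $e^{\pm\lambda(Y_t-\bar Y_t)}$ is at most $e^{\lambda^2\bar Y_t}$. Hence
$$P\Big(\Big|\sum_t(Y_t-\bar Y_t)\Big|>\lambda\sum_t\bar Y_t+w/\lambda\Big)\le2e^{-w}.\tag{6.1}$$

Second, let $G$ be continuous, $\chi\in C[-\infty,\infty]$, and let probability measures $\mu_n$ converge weakly to the law of $Z$. Then
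$$\int I(z\le x)\chi(T_{-m_n(z)}y)\,\mu_n(dz)\to E[I(Z\le x)\chi(T_{-m(Z)}y)]\tag{6.2}$$
uniformly on $\mathbb T$, and the limit is continuous. To see this, apply the extended continuous mapping theorem along convergent sequences in $\mathbb T$.

**Proof of Theorem 6.1.** Call $\{T_ay:|a|\le\delta\}$ the $\delta$-band around $y$. By monotonicity, (4.1) is uniform over bounded $a$. Consequently,
$$G_n(\text{any }\delta\text{-band})\le C\delta+o(n^{-1/2}).\tag{6.3}$$
Put $\xi_t=(Z_t,\varepsilon_t)$ and $\Delta_h=m_{\theta_n+h/\sqrt n}-m_n$, and define
$$W_h\big((z,e),(z',e')\big)=\big(z,\ T_{m_n(z)+\Delta_h(z)-\Delta_h(z')}e'\big),\qquad V_n(u;h)=\frac1{n^2}\sum_{t,s}I(W_h(\xi_t,\xi_s)\le u).$$
Let $\hat H_n$ be the empirical distribution function of the $(Z_t,X_t)$, and let $\hat h=\sqrt n(\hat\theta-\theta_n)=O_P(1)$. Then
$$U_n=\sqrt n\,[\hat H_n-V_n(\cdot\,;\hat h)].$$
Let $U_n^0$ be the same expression with $\hat h$ replaced by 0. Fix $M<\infty$.

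(i) *The drift.* At two independent copies of $\xi_t$, the distribution function of $W_h$ is
$$\Lambda_n(u;h)=P_n(Z\le x,\ X\le T_{-A}y),\qquad A=\Delta_h(Z)-\Delta_h(Z'),$$
where $Z'$ is a copy of $Z$ independent of $(Z,X)$. We claim that $\Psi$ is continuous and
$$\sup_{|h|\le M}\big\|\sqrt n\,[\Lambda_n(\cdot\,;h)-H_n]+h'\Psi\big\|\to0.\tag{6.4}$$

Split $\mathcal C=(-R,R]^p$ into finitely many rectangles $B\ni z_B$ on which $\dot m$ oscillates by at most $\epsilon$. On $\{Z\in B,Z'\in B'\}$, the variable $\sqrt nA$ is within $O(\epsilon)+o(1)$ of $h'(\dot m(z_B)-\dot m(z_{B'}))$. By monotonicity, (4.1) and inclusion–exclusion, this event contributes
$$-h'\big(\dot m(z_B)-\dot m(z_{B'})\big)\,K(B\cap\{z\le x\},y)\,P(Z\in B')$$
to $\sqrt n(\Lambda_n-H_n)$, with errors whose sum is $O(\epsilon)+o(1)$.

It remains to bound the contribution of $\{Z\notin\mathcal C\text{ or }Z'\notin\mathcal C\}$. Under (A1′), $|A|\le C/\sqrt n$, which gives the bound
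$$C\big[P(Z\notin\mathcal C)+\sup_y|K(\mathcal C^c,y)|\big]+o(1).$$
This is small for large $R$ because $K\in C(\mathbb T)$. Under (A1), $|A|\le MY/\sqrt n$ with $Y=|Z|+|Z'|$. By (4.2) and (6.3),
$$\sqrt n\,P_n\big(2^j<Y\le2^{j+1},\ |X-y|\le M2^{j+1}/\sqrt n\big)\le C2^{-j}.$$
Summation over $j$ gives the bound $C/R$. The same tail bounds apply to the integral defining $\Psi$, since (C) gives $\sup_y\int|z|^2K(dz,y)<\infty$ under (A1). Thus $\Psi$ is a uniform limit of continuous functions, and (6.4) follows.

(ii) *The effect of estimation.* We show that
$$\sup_{|h|\le M}\big\|\sqrt n\,[V_n(\cdot\,;h)-V_n(\cdot\,;0)]+h'\Psi\big\|=o_P(1).\tag{6.5}$$
Let $r=\lceil\log^2n\rceil$, and mark by $[r]$ the quantities computed from the $X_t^{[r]}$.

Consider a kernel $\chi$ with values in $[0,1]$. Discard the $O(nr)$ pairs with $|t-s|\le r+p$. Each remaining term $\chi(\xi_t^{[r]},\xi_s^{[r]})$ has the expectation $E\chi$ given by the product law, and shares innovations with $O(nr)$ other terms. Graph colouring, as in Janson (2004), splits these terms into $O(nr)$ classes of independent variables. Apply (6.1) to each class with $\lambda=n^{-1/4}$ and $w=\log^2n$. This gives
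$$\Big|\frac1{n^2}\sum_{t,s}\chi(\xi_t^{[r]},\xi_s^{[r]})-E\chi\Big|\le n^{-1/4}E\chi+n^{-2/3},\tag{6.6}$$
with probability tending to one, simultaneously for polynomially many kernels.

Choose a grid of $O(n)$ points in $[-\infty,\infty]$ whose mesh tends to zero and whose open gaps have $G_n$-mass at most $1/n$. Let $u_i^-$ and $u_i^+$ be the nearest grid points enclosing the $1/n$-band around $u_i$. Then $G_n([u_i^-,u_i^+])=o(n^{-1/2})$ uniformly. Let $h_0$ be the point nearest to $h$ in an $n^{-2}$-net.

By Lemma 2.1, outside an event of probability $O(1/n)$, each coordinate of $W_{h_0}(\xi_t^{[r]},\xi_s^{[r]})$ lies in the $1/n$-band around the corresponding coordinate of $W_h(\xi_t,\xi_s)$, for all $t,s,h$. Therefore
$$V_n(u;h)-V_n(u;0)\le V_n^{[r]}(u^+;h_0)-V_n^{[r]}(u^-;0),$$
and there is a corresponding lower bound.

The kernel on the right is a difference of two indicators. The same comparison, (6.4) and uniform continuity of $\Psi$ show that its expectation is $-n^{-1/2}h'\Psi(u)+o(n^{-1/2})$. It is nonzero with probability $O(n^{-1/3})$, by (6.3) and $P_n(|A|>n^{-1/3})=O(n^{-1/3})$. Applying (6.6) to its positive and negative parts proves (6.5).

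Applying the same argument to indicators of intervals gives numbers $\epsilon_n=o(n^{-1/2})$ such that, with probability tending to one,
$$n^{-1}\#\{1-p\le t\le n:X_t\in J\}\le2G_n(J)+\epsilon_n\quad\text{for all intervals }J.\tag{6.7}$$

(iii) *Stochastic equicontinuity.* Let $\alpha_n$ be the empirical process of the innovations. Then $U_n^0=M_n-B_n$, where
$$M_n(u)=\frac1{\sqrt n}\sum_tI(Z_t\le x)\big[I(X_t\le y)-F_n(T_{-m_n(Z_t)}y)\big],$$
$$B_n(u)=\frac1n\sum_tI(Z_t\le x)\,\alpha_n(T_{-m_n(Z_t)}y).$$
We may write $\alpha_n=\beta_n\circ F_n$ with a uniform empirical process $\beta_n$, and $F_n\to F$ uniformly. Hence, with high probability, $\alpha_n$ is uniformly close to one of finitely many continuous functions. Apply (6.2) to the empirical law of the $Z_t$, which converges by Lemma 2.1. It follows that $B_n$ is asymptotically equicontinuous and
$$B_n(u)=\frac1{\sqrt n}\sum_t\Big[b_u(\varepsilon_t)-\int b_u\,dF_n\Big]+o_P(1).$$

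For $M_n$ we use chaining. Choose $j_n$ with $2^{-j_n}=o(n^{-1/2})$ and $2^{-j_n}$ at least as large as $\epsilon_n$, $n^{-2/3}$ and the jumps of $G_n$. The grid of level $j\le j_n$ consists, in each coordinate, of $\pm\infty$ and the quantiles $G_n^{-1}(i2^{-j})$. Let $\pi_ju$ be $u$ rounded up to this grid.

By (6.7), and by (6.1) with $\lambda=1/2$ for the last coordinate, the following holds with probability tending to one. For all $j\le j_n$, every coordinate strip with level-$j$ endpoints and $G_n$-mass at most $3\cdot2^{-j}$ has empirical mass and compensator mass at most $C2^{-j}$.

Consider level-$j$ points $u\le u'$ with $G_n(u_i')-G_n(u_i)\le3\cdot2^{-j}$ for all $i$. The difference of their orthants is covered by $p+1$ such strips. Use (6.1) with $\lambda=(j2^j/n)^{1/2}$ and $w=Cj$, and take a union bound. Outside a further event of probability $e^{-j}$, all these pairs satisfy
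$$|M_n(u')-M_n(u)|\le C(j2^{-j})^{1/2}.$$
These pairs include $(\pi_ju,\pi_{j-1}u)$. Also, $|M_n(u)-M_n(\pi_{j_n}u)|\le C\sqrt n\,2^{-j_n}\to0$. Now sum over $j\ge j_0$, with $j_0$ large. Since $G_n$ converges uniformly to the continuous function $G$, this proves asymptotic equicontinuity of $M_n$.

(iv) *Finite-dimensional distributions.* By (6.5), step (iii) and (A2),
$$U_n(u)=n^{-1/2}\sum_t\Phi_{n,u}(\xi_t)+o_P(1).$$
The $\Phi_{n,u}$ are martingale differences with uniformly integrable squares. They converge in law to $\Phi_u$, jointly with $(Z,\varepsilon)$, because $F$ and $G$ are continuous and $b_u$ is monotone.

For any linear combination $D_{n,t}$ of them, Lemma 2.1 gives convergence of $n^{-1}\sum_tD_{n,t}^2$ to the required variance. Uniform integrability gives $E_n\max_tD_{n,t}^2/n\to0$. The martingale central limit theorem of McLeish (1974) completes the proof. □

## 7. Proofs of auxiliary lemmas and main results

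**Proof of Lemma 2.1.** Under (A1), the moving average coefficients decay geometrically, uniformly near $\theta$.

Under (A1′), we follow Berkes, Horváth and Kokoszka (2003). Choose $k$ with $E\log\|A_k\cdots A_1\|<0$. Then $E\|A_k\cdots A_1\|^q<1$ for some $q\in(0,1)$, and this persists for large $n$ by uniform integrability. The series solution of the affine recursion for $(X_t^2,\dots,X_{t-p+1}^2)'$ yields
$$E_n\sigma_t^{2q}\le C,\qquad E_n|\sigma_t^2-(\sigma_t^{[r]})^2|^q\le C\rho^r .$$
Since $\sigma_t$ is bounded below, this bounds $a=\log(\sigma_t/\sigma_t^{[r]})$.

Truncation at fixed $r$ gives the asserted convergence of laws and moments. It also gives the law of large numbers for bounded Lipschitz functions $\tilde\chi$. The general case follows from $E_n|\chi_n-\tilde\chi|\to E|\chi-\tilde\chi|$, which can be made arbitrarily small. □

The next lemma contains the smoothing effect of the dynamics. Put
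$$K_n(x,y)=E_n[I(Z\le x)(vf_n)(T_{-m_n(Z)}y)].$$

**Lemma 7.1.** *Let the model satisfy a sufficient condition for (C) in Theorem 3.2. Let an array have innovation densities $f_n\to f$ in $L^1$. Assume in addition:*

- *in case (b), that $f_n\to f$ uniformly;*
- *in cases (c) and (d), that $f_n\le C$ on a fixed interval $[-e_0,e_0]$;*
- *in case (d), that $\lim_{\tau\to0}\limsup_n\kappa_{f_n}(\tau)=0$.*

*Then (C) holds, $\|K_n-K\|\to0$, and the array satisfies (L).*

**Proof.** Let $\epsilon>0$. For large $L$ and $n$, the subdensity $\min(f_n,L)I_{[-L,L]}$ has mass at least $1-\epsilon$. Realize each innovation as a mixture, and call it *good* if it is drawn from this part and *bad* otherwise. In the ARCH case, bad innovations exceed $e_0$ in modulus. The constants $c$ below do not depend on $\epsilon$ or $L$.

(i) *The law of $m_n(Z)$ in case (a).* We have $m_n(Z_0)=\sum_{k\ge1}\psi_k\varepsilon_{-k}$, where $\psi(z)=1/(1-\sum_j\theta_{n,j}z^j)$. Factor $1/\psi(z)=(1-\lambda z)\pi(z)$, with $\lambda$ a reciprocal root of largest modulus. As $\theta\ne0$, $|\lambda|$ stays away from zero. Moreover, $\sum_j|\pi_j|\le2^p$ and
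$$\lambda^{ip}=\sum_{j<p}\pi_j\psi_{ip-j}.$$
Hence there are $k_i\in((i-1)p,ip]$ with $|\psi_{k_i}|\ge c^i$.

Decompose according to the first $i$ for which $\varepsilon_{-k_i}$ is good. The density of $m_n(Z)$ is then at most $\sum_i\epsilon^{i-1}Lc^{-i}$, which is finite for $\epsilon<c$. Omitting one index shows that the density is also bounded conditionally on any single $\varepsilon_{-k}$, uniformly in $k$.

Since $|Z_0|^2\le C\sum_k\rho^k\varepsilon_{-k}^2$, we obtain $E_n[|Z|^2I(X\in J)]\le C|J|$. In case (b), this inequality follows directly from boundedness of $f_n$.

(ii) *The law of $m_n(Z)$ in cases (c) and (d).* Let $-i$ be the last good time before 0, and put $a=\varepsilon_{-i}$. Given the other innovations, $\sigma_0^2=A+Ba^2$. The recursion gives $\sigma_{t+1}^2\le C\sigma_t^2(1+\varepsilon_t^2)$. Therefore
$$A\le C^i\sigma_{-i}^2\prod_{-i<t<0}(1+\varepsilon_t^2),\qquad B\ge\theta_{n,1}^i\,\sigma_{-i}^2\prod_{-i<t<0}\varepsilon_t^2 .$$
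The innovations in these products are bad, so $B/A\ge c^i$.

The variable $a$ has subdensity at most $L$ on $[-L,L]$. A change of variables bounds the conditional subdensity of $\log\sigma_0$ at $s>s_0=\frac12\log A$ by
$$CL\big[L+c^{-i/2}(s-s_0)^{-1/2}\big].$$
Sum over $i$ with weights $\epsilon^{i-1}$. For small $\epsilon$, the density of $m_n(Z)$ is thus dominated by a mixture over $s_0$ of the functions
$$C\big[1+(s-s_0)^{-1/2}I(s>s_0)\big].\tag{7.1}$$

For $p\ge2$, let $-j<-i$ be the preceding good time, and put $b=\varepsilon_{-j}$. Now
$$\sigma_0^2=A+B_1a^2+B_2b^2+B_3a^2b^2$$
with nonnegative coefficients. The previous argument, with $b=0$, gives $B_1\ge c^iA$. It also gives $B_2\ge c^jA$: follow the recursion from time $-j$ through the bad times, and pass over time $-i$ by means of $\theta_{n,2}>0$.

In polar coordinates $(R,\omega)$ for $(a,b)$, we have $\sigma_0^2=A+Q_1R^2+Q_2R^4$, with $Q_1\ge c^jA$ and $Q_2\ge0$. Hence
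$$\frac{\partial\log\sigma_0^2}{\partial(R^2)}\ge\frac1{c^{-j}+R^2}.$$
The area element is $\frac12d(R^2)\,d\omega$. So the conditional subdensity of $\log\sigma_0$ is at most $CL^2(c^{-j}+L^2)$. Summing over $i<j$ with weights $\epsilon^{j-2}$ shows that $m_n(Z)$ has a uniformly bounded density.

(iii) *Approximation.* Put $N_n(\chi)=\sup_yE_n|(v\chi)(T_{-m_n(Z)}y)|$. In cases (a) and (c), $N_n(\chi)\le C\|\chi\|_1$. In case (b), $N_n(\chi)\le\|\chi\|$. In case (d), (7.1) and $\log(y/e)\ge1-e/y$ give
$$N_n(\chi)\le C\big[\tau^{-1/2}\|\chi\|_1+\kappa_\chi(\tau)\big].$$

In each case, $\limsup_nN_n(f_n-\tilde f)$ can be made arbitrarily small by a function $\tilde f$ with $v\tilde f\in C[-\infty,\infty]$. In case (d), first choose $\tau$. Then obtain $\tilde f$ by truncating $f$ and averaging over dilations, which ensures $\kappa_{\tilde f}\le\kappa_f$.

With $\tilde f$ in place of $f_n$, (6.2) gives uniform convergence to a continuous function. Applying this both to the given array and to the constant array yields $K\in C(\mathbb T)$ and $\|K_n-K\|\to0$. Finally, $H_n(x,T_ay)-H_n(x,y)=\int_0^aK_n(x,T_by)\,db$, which proves (C) and (L). □

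We turn to necessary conditions. Consider the vector measures
$$\nu_x(B)=E[I(Z\le x)\,d(Z)\,v(X)\,I(X\in B)],$$
which are finite on bounded sets.

**Lemma 7.2.** *Assume (A2).*

*(a) Unless the $\nu_x$ have densities bounded uniformly in $x$, $S_n\to\infty$ in probability.*

*(b) If (U) holds and $G$ is continuous, these densities have a version $\Psi(x,y)$ that is continuous on $\mathbb T$.*

**Proof.** For $\chi\in C_c^\infty(\mathbb R)$, write $U_n(x,\chi)=\int U_n(x,y)\chi(y)\,dy$. The function $a\mapsto\int I(T_ae\le y)\chi(y)\,dy$ has derivative $-(v\chi)(T_ae)$ and a uniformly bounded second derivative. Taylor expansion gives
$$U_n(x,\chi)-U_n^0(x,\chi)=\frac{\hat h'}{n^2}\sum_{t,s}I(Z_t\le x)\big(\dot m(Z_t)-\dot m(Z_s)\big)(v\chi)(T_{m(Z_t)}\varepsilon_s)+o_P(1).$$
By the ergodic theorem, the weighted empirical measures of $m(Z_t)$ and $\varepsilon_s$ occurring here converge weakly. The kernel is bounded and continuous, so
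$$U_n(x,\chi)=U_n^0(x,\chi)+\hat h'\int\chi\,d\nu_x+o_P(1).\tag{7.2}$$
The vector $\hat h$ has a nonsingular normal limit.

(a) For any $F$, $E|U_n^0(u)|\le1+E\|\beta_n\|\le C$. If $|\int\chi\,d\nu_x|$ is unbounded over $x$ and $\|\chi\|_1\le1$, then (7.2) forces $S_n\to\infty$ in probability.

(b) Put $D=\sum_i|G(u_i)-G(u_i')|$, and let $\omega_n$ be the modulus of continuity of $\beta_n$. We have $E|M_n(u)-M_n(u')|\le D^{1/2}$ and
$$|\beta_n(a)-\beta_n(b)|\le\omega_n(\tau)+2\|\beta_n\|\,|a-b|/\tau .$$
The Cauchy–Schwarz inequality therefore gives, for $\tau\le1$,
$$E|U_n^0(u)-U_n^0(u')|\le CD^{1/2}/\tau+E\omega_n(\tau).$$
Also, (U) makes $U_n$ asymptotically equicontinuous. By (7.2), $\int\chi\,d\nu_{x'}$ is thus a Cauchy net as $x'\to x$ and the support of the probability density $\chi$ shrinks to $y\in[-\infty,\infty]$. Its limit is continuous in $(x,y)$ and is a density of $\nu_x$. □

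**Lemma 7.3.** *Consider AR(1) with $\theta\ne0$. Let $F$ be continuous and let $G$ have a uniformly continuous density $g$. Then (C) holds. Moreover, (L) holds for every array such that, for all $a>0$,*
$$\sup_z\big|\sqrt n\,G_n((z,z+a/\sqrt n])-ag(z)\big|\to0.\tag{7.3}$$

**Proof.** Conditioning on $\varepsilon$ gives
$$K(x,y)=\frac1{|\theta|}\int I\Big(\frac{y-e}\theta\le x\Big)\,g\Big(\frac{y-e}\theta\Big)\,dF(e).$$
This is continuous on $\mathbb T$ by dominated convergence.

For an array, condition on $\varepsilon=e$ and use (7.3). The values of $e$ with $|y-e-\theta_nx|\le|a|/\sqrt n$ have uniformly vanishing $F_n$-mass. Weak convergence of $F_n$ then gives (4.1). The bound on jumps follows from (7.3).

Fix $\gamma\in(\theta^2,|\theta|)$. Then $Z_0^2\le C\sum_{k\ge1}\gamma^k\varepsilon_{-k}^2$. Given $\varepsilon_0,\dots,\varepsilon_{-k}$, the variable $X_0$ is a shift of $\theta_n^{k+1}X'$, with $X'\sim G_n$. It therefore falls in $J$ with conditional probability at most $C|J||\theta_n|^{-k-1}$ whenever $|J|\ge n^{-1/2}$. For the true model this holds for all $J$. Summation over $k$ proves (4.2) and the moment bound in (C). □

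**Proof of Theorem 3.1.** Under (C), the constant array satisfies (L). Apply Theorem 6.1. □

**Proof of Theorem 3.2.** Sufficiency follows from Lemma 7.1 for the constant array.

Suppose that $0\le\chi\le C$ and $\int e^2\chi(e)\,de\le C$. The integral defining $\kappa_\chi(\tau)$ is at most $C|y|\sqrt\tau$. Splitting it at $1-e/y=|y|^{-3}$ also bounds it by $C|y|^{-1/2}$. Hence
$$\kappa_\chi(\tau)\le C\tau^{1/6},\tag{7.4}$$
and bounded densities satisfy (3.1).

For necessity in (b), take $x=(0,\infty,\dots,\infty)$. The first component of $\nu_x$ is $E[XI(X\le0)]\,dF$, with a nonzero coefficient. Under (U), Lemma 7.2(a) shows that $F$ has a bounded density. Part (b) of that lemma then makes it uniformly continuous. This argument does not assume beforehand that a density exists.

For necessity in (d), the $\theta_0$-component of $d(z)$ and the density of $Z$ are both bounded below near $z=0$. Lemma 7.2(b), applied at $x=\tau$ and $x=0$, gives
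$$\operatorname*{ess\,sup}_y\int_0^\tau|(vf)(y/\sigma(z))|\,dz\to0\qquad(\tau\to0).$$
Substitute $e=y/\sigma(z)$ and put $y'=y/\sqrt{\theta_0}$. Then $1-e/y'\asymp z^2$ and $|e|\,dz\asymp(1-e/y')^{-1/2}|de|$. This proves (3.1) with an essential supremum. The integral in (3.1) is lower semicontinuous in $y$, so its supremum equals its essential supremum. □

**Proof of Theorem 3.3.** The case $\theta=0$ was just treated, so let $\theta\ne0$. Sufficiency follows from Lemma 7.3. An infinite convolution whose factors have maximal atoms with product zero is continuous (Lévy (1931)). Hence $G$ is continuous.

Assume (U). We have $d(z)=z$. For an interval $J\subset[-R,R]$ not containing 0 in its interior, Lemma 7.2(b) gives, uniformly,
$$F\{e\}\,E[|Z|I(Z\in J)]\le E[|Z|I(Z\in J,\ X\in\theta J+e)]=o(|J|).$$
Summing over fine partitions shows that $F$ has no atoms.

Now assume only that $F$ is continuous and that $S_n$ does not tend to infinity in probability. By Lemma 7.2(a), $E[|Z|I(X\in J)]\le C|J|$. Let $Q_F(t)$ and $Q_G(t)$ be the largest masses of closed intervals of length $t$. Splitting according to whether $|Z|>\tau$ gives
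$$Q_G(t)\le Ct/\tau+Q_F(2\tau+t)\,(1+1/|\theta|)\,Q_G(t).$$
For small $\tau$ and $t$, the last term can be absorbed on the left. Thus $G$ has a bounded density $g$.

Finally, assume (U) again. The function $I(|z|>\tau)/z$ has bounded variation. Integration by parts against $\Psi$ shows that $P(|Z|>\tau,X\in\cdot)$ has a density that is continuous on $[-\infty,\infty]$. The rest of the law of $X$ has density at most $Q_F(3\tau)\|g\|/|\theta|$, which tends to zero with $\tau$. Hence $g$ has a uniformly continuous version. □

**Proof of Lemma 4.1.** We may restrict attention to $|\hat h|\le M$. We have $\tilde\varepsilon_s=T_{-\Delta_{\hat h}(Z_s)}\varepsilon_s$ and $\max_s\sup_{|h|\le M}|\Delta_h(Z_s)|\to0$ in probability. It follows that $(\hat\theta,\hat F)$ is an array in probability, and that the affine map normalizing the residuals tends to the identity.

Steps (i) and (ii) cover Theorem 3.2. They compare the bootstrap with a smoothed one, as do Neumeyer and Van Keilegom (2019), and use $L^1$-consistency of histograms in the spirit of Devroye (1983). Steps (iii) and (iv) cover Theorem 3.3 with $\theta\ne0$.

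(i) *Smoothing the residuals.* Put $\delta_n=n^{-1}\log^3n$, and let $h_0$ be the point nearest to $\hat h$ in an $n^{-3}$-net. With probability tending to one, all $T_{-\Delta_{h_0}(Z_s)}\varepsilon_s$ lie in $[-n/2,n/2]$ and within $\delta_n$ of $\tilde\varepsilon_s$. Let $\tilde f_n$ be their histogram with bin width $\delta_n$.

For each fixed net point, let $\bar f_n$ be the compensator of this histogram. It is the bin average of a mixture of the densities of $T_a\varepsilon$, with $a$ uniformly small. Apply (6.1), with $\lambda=(\log n)^{-1/2}$ and $w=C\log n$, to all net points and all bins meeting $[-n,n]$. On this interval we obtain
$$|\tilde f_n-\bar f_n|\le\lambda\bar f_n+C(\log n)^{-3/2}.$$
Thus $\tilde f_n\to f$ in $L^1$ on compact sets, and hence on $\mathbb R$. In case (b), the convergence is uniform.

Let $f_n$ be the image of $\tilde f_n$ under the normalizing map. We can couple $\varepsilon^*\sim\hat F$ and $\eta\sim f_n$ so that $|\varepsilon^*-\eta|\le C\delta_n$. Also, $f_n\le4\check f_n+2$, where $\check f_n$ is a mixture of densities of $c_1\varepsilon+c_0$ with $(c_1,c_0)\to(1,0)$ uniformly. In the ARCH case, $f_n$ is therefore bounded near zero.

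The functional $\kappa$ is subadditive and invariant under dilations. A small shift raises $\kappa_f(\tau)$ to at most $\sqrt2\,\kappa_f(2\tau)+C\sqrt\tau$. For $y$ near zero this follows from boundedness of $f$. For other $y$, use
$$1-\frac{e+c_0}y=\frac{y-c_0}y\Big(1-\frac e{y-c_0}\Big).$$
Together with (7.4), this gives $\kappa_{f_n}(\tau)\le C\kappa_f(2\tau)+C\tau^{1/6}$. Lemma 7.1 therefore applies to the array $(\hat\theta,f_n)$. We mark the quantities belonging to it by $\circ$.

(ii) *Removing the smoothing.* Under (A1), $|X_t^*-X_t^\circ|\le C\delta_n$ and $G_n^\circ$ is uniformly Lipschitz. So (L) transfers to the bootstrap.

Under (A1′), use the metric $\operatorname{dist}(y,y')=|\operatorname{arsinh}y-\operatorname{arsinh}y'|$. The function $G_n^\circ$ is uniformly Lipschitz in this metric, since $K_n$ is bounded and $f_n$ is bounded near zero.

Start both recursions from zeros at time $-r$, where $r=\lceil\log^2n\rceil$. Put
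$$\ell_t=|\log(\sigma_t^*/\sigma_t^\circ)|,\qquad e_t=\operatorname{dist}(\sigma_t^\circ\varepsilon_t^*,\sigma_t^\circ\eta_t).$$
Each function $\frac12\log(\hat\theta_0/p+\hat\theta_iy^2)$ is Lipschitz for $\operatorname{dist}$, and changes by at most $|a|$ under $T_a$. Hence
$$\ell_t\le\max_{1\le i\le p}(\ell_{t-i}+Ce_{t-i}).$$

Take $R=n^\gamma$ with $1/(2+2q)<\gamma<1/2$. Then $e_t\le C\delta_nR$ unless both $\sigma_t^\circ>R$ and $|\eta_t|<1/R$. By independence and Lemma 2.1, this exceptional event has probability $O(R^{-1-q})$. Both $r\delta_nR$ and $rR^{-1-q}$ are $o(n^{-1/2})$.

Lemma 2.1 lets us return to the stationary versions. Outside an event of probability $o(n^{-1/2})$, the coordinates of $(Z^*,X^*)$ and $(Z^\circ,X^\circ)$ are at distance $o(n^{-1/2})$. Thus $\|H_n-H_n^\circ\|=o(n^{-1/2})$, which proves (L).

(iii) *Perturbing the AR(1) parameter.* By Lemma 7.3, it suffices to prove (7.3). Write $\vartheta=\hat\theta$, regarded as fixed. We first prove (7.3) for $Y=\sum_{k\ge0}\vartheta^k\eta_k$, with i.i.d. $\eta_k\sim F$.

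Choose $\lambda$ with $\lambda|\theta|<1<\lambda^2|\theta|$. Put $E_k=\{|\eta_k|>\lambda^k\}$ and
$$Y_N=\sum_{k<N}\vartheta^k\eta_k+\sum_{k\ge N}\theta^k\eta_k .$$
For fixed $N$, the density of $Y_N$ converges uniformly to $g$ as $\vartheta\to\theta$. If no $E_k$ with $k\ge N$ occurs, then $|Y-Y_N|\le c_Nn^{-1/2}$, where $c_N\to0$.

Only finitely many $E_k$ occur, almost surely. If $E_k$ is the last one, then $|Y-Y_{k+1}|\le Cn^{-1/2}$. For $k\ge N$, both $Y_{k+1}$ and $Y_N$ have conditional densities at most $|\theta|^{-k-1}\|g\|$, given $\eta_0,\dots,\eta_k$. Consequently, for intervals of length $O(n^{-1/2})$, the event $\bigcup_{k\ge N}E_k$ contributes at most
$$Cn^{-1/2}\sum_{k\ge N}(\lambda^2|\theta|)^{-k}$$
to the probabilities for $Y$ and $Y_N$. Letting first $n$ and then $N$ tend to infinity proves (7.3) for $Y$.

Write the centered residuals as $\varepsilon_s+\omega_s$. Let $\bar X=Y+\sum_k\vartheta^k\omega_k^*$, with independent draws $\omega_k^*$ from $\omega_1,\dots,\omega_n$. The added term is independent of $Y$ and tends to zero in probability. So $\bar X$ also satisfies (7.3).

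(iv) *The sampling error.* The innovations of $X^*$ and $\bar X$ have characteristic functions $\hat\varphi$ and $\bar\varphi$, where $|\bar\varphi|\le|\varphi|$ and
$$|\hat\varphi-\bar\varphi|(w)=\Big|\frac1n\sum_se^{-iw(\vartheta-\theta)Z_s}\big(e^{iw\varepsilon_s}-\varphi(w)\big)\Big|.$$
Apply Azuma's inequality on a polynomially fine net in $(w,\vartheta)$. With probability tending to one, this difference is at most $\gamma_n=n^{-1/2}\log n$ for all $|w|\le n$.

Fix $L$ and put $T=L\sqrt n$. For $|w|\le T$, the factors with index above $r=\lceil\log^2n\rceil$ change the infinite products by $O(n^{-2})$. Expanding the remaining factors gives
$$|\varphi_{X^*}-\varphi_{\bar X}|(w)\le\gamma_n\sum_{k\le r}\prod_{j\ne k}|\varphi(\vartheta^jw)|+Cr^2\gamma_n^2.\tag{7.5}$$

We use the inequality $\int_{-T}^T|\varphi_V|^2\le CT\,Q_V(1/T)$, where $Q_V$ is the concentration function of a random variable $V$; see Esseen (1968). By step (iii), $Q_Y(t)\le Ct$ for $t\ge1/T$. There are two cases.

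- If $|\vartheta|^{k+1}\ge n^{-1/4}$, keep only the factors $j>k$ in (7.5). Their product is $|\varphi_Y(\vartheta^{k+1}w)|$, whose square has integral $O(n^{1/4})$ over $[-T,T]$.
- Otherwise, keep the factors $j<k$. The corresponding partial sum $V$ differs from $Y$ by an independent variable of order $n^{-1/4}$. Hence $Q_V(1/T)\le Cn^{-1/4}$, and the integral of the square is again $O(n^{1/4})$.

The Cauchy–Schwarz inequality now gives
$$\int_{-T}^T|\varphi_{X^*}-\varphi_{\bar X}|\le Cr\gamma_nn^{3/8}+Cr^2\gamma_n^2\sqrt n\to0 .$$

We finish by the usual band-limited smoothing argument for local limit theorems. The indicator of an interval lies between two continuous functions $\chi^\pm(x)=O(x^{-2})$ that have compactly supported Fourier transforms and arbitrarily close integrals (Vaaler (1985)). Fourier inversion and the last display give, uniformly in $z$,
$$\sqrt n\,E^*\chi^\pm(\sqrt n(X^*-z))=\sqrt n\,E\chi^\pm(\sqrt n(\bar X-z))+o(1)=g(z)\int\chi^\pm+o(1).$$
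This proves (7.3) for the bootstrap. □

**Proof of Theorems 4.1 and 4.2.** Lemma 4.1 and Theorem 6.1, applied along subsequences, give $U_n^*\Rightarrow U$ in probability.

Put $\mu(u)=E[\Phi_u\zeta]$, $\bar\zeta(e)=E\zeta(Z,e)$ and $w=E[l\zeta]$. Then
$$\mu(u)=E\big[I(Z\le x,X\le y)(\zeta-\bar\zeta(\varepsilon))\big]+w'\Psi(u).$$
Suppose that $\mu\equiv0$. Integrate against test functions of $y$ and condition on $Z$. For almost every $z$, we get the identity of measures
$$\Big(\int_{-\infty}^e[\zeta(z,e')-\bar\zeta(e')]\,dF(e')\Big)de=-w'd(z)\,v(e)\,dF(e).$$
If $w'd(Z)=0$ almost surely, then $\zeta=\bar\zeta$. Otherwise, $v\,dF$ has an absolutely continuous density, and differentiation gives (4.3).

Modulo functions of $\varepsilon$, the scores (4.3) lie in a finite-dimensional space. So some $\zeta$ has $\mu\not\equiv0$, and $U$ is not identically zero. The norm of a nonzero centered Gaussian element of a separable Banach space has a continuous distribution function, strictly increasing on $[0,\infty)$; see Tsirelson (1975). Hence $t^*_{1-\alpha}$ converges in probability to the $(1-\alpha)$-quantile $t$ of $\|U\|$. This proves Theorem 4.1.

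By contiguity, $t^*_{1-\alpha}\to t$ also under $Q_n$. Step (iv) of Section 6 gives joint convergence of $U_n$ and the log-likelihood ratio. Le Cam's third lemma (van der Vaart and Wellner (1996), Theorem 3.10.7) yields $U_n\Rightarrow U+\mu$ under $Q_n$. The law of $U+\mu$ is absolutely continuous with respect to that of $U$. The limiting power is therefore $P(\|U+\mu\|>t)$.

Let $\mu\not\equiv0$. Gaussian regression on the limiting score gives $U=\xi\mu+U'$, where $\xi$ is a nondegenerate centered normal variable independent of the centered Gaussian process $U'$. By the inequality of Anderson (1955), the function
$$\gamma(s)=P(\|s\mu+U'\|\le t)$$
is even and nonincreasing in $|s|$. It tends to zero at infinity, and $E\gamma(\xi)=1-\alpha>0$. Its positive level sets are bounded symmetric intervals. Each nondegenerate one loses normal probability when shifted. Thus $E\gamma(\xi+1)<1-\alpha$, and the limiting power exceeds $\alpha$. □
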